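\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\kk}{{\kappa}}
\newcommand{\Om}{{\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\title[Quasistatic growth of a plane crack]{Quasistatic growth of a plane crack\\ in three dimensions by vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an irreversible quasistatic evolution, based on local stability, for a plane crack of unrestricted shape in a three-dimensional elastic body. Its front is of class $C^1$ at all times, even across changes of topology, and satisfies Griffith's criterion at every point. For strictly increasing or generic loads it is the limit of viscous approximations.
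\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the growth of a brittle crack in a three-dimensional body, when the crack is confined to a given plane and opens in mode~I. The body is linearly elastic, homogeneous and isotropic, and it fills the whole space. The crack is a bounded open subset $A$ of the plane. It is known at the initial time, and nothing is prescribed about its later shape: its components may merge and its holes may close. The unknown is therefore a family of curves, the fronts $\partial A(t)$, rather than the position of a tip.

The evolution is driven by a tensile load $p(t,x)\geq0$, which need not be monotone in time. In suitable units the opening $w$ of the crack solves
$$
(-\Delta)^{1/2}w=p\quad\hbox{in }A,\qquad w=0\quad\hbox{in }\R^2\setminus A .
$$
Near a regular point of the front, $w$ behaves like $\kk\dist(\cdot,\partial A)^{1/2}$, and the energy release rate is $G=\pi\kk^2/8$. Griffith's theory \cite{Gr} compares $G$ with the toughness $g(x)$, which we allow to vary in space. We call a crack {\em stable} if $G\leq g$ at every point of the front that can be touched from inside by a disc.

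Among all increasing families of stable cracks containing the initial one there is a smallest family, $t\mapsto A(t)$. Our main result, Theorem~\ref{main}, states that it has the following properties:
\begin{itemize}
\item[(a)] {\em regularity:} the front is a finite union of disjoint closed $C^1$ curves, uniformly in time;
\item[(b)] {\em Griffith's criterion:} $G\leq g$ at every point of the front, and $G=g$ at every point which the front has just reached;
\item[(c)] {\em local unilateral stability:} an extension of the crack that stays close to it, however irregular, releases no more energy than it costs, to first order;
\item[(d)] {\em energy balance:} the work of the load equals the increment of the total energy plus a nonnegative dissipation concentrated on the jumps.
\end{itemize}
In particular no cusp or thin ligament is ever formed, and the topology of the crack changes only by jumps.

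The variational theory started in \cite{FM}, and developed in \cite{DT}, \cite{FL}, \cite{DFT}, is available in every dimension. It rests on global minimality, which lets a crack jump over energy barriers. Toader and Zanini \cite{TZ} replaced global by local stability, and selected an evolution by vanishing viscosity, for an antiplane crack running along a given curve. Related results for a given path are in \cite{KMZ} and \cite{NO}. In \cite{LT} and \cite{ALL} the path is chosen among curves with an a priori bound on the curvature. All these local theories concern two-dimensional bodies and finitely many tips. As observed in \cite{DRST}, the obstacle to going further is the lack of a chain rule for the energy along general cracks. In three dimensions, plane fronts have long been studied in mechanics by perturbative and numerical methods (see \cite{Ri}, \cite{GR}, \cite{Eg}). To our knowledge, neither the existence of a locally stable evolution with a regular front nor the inviscid limit was known.

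The closest mathematical results concern the local Bernoulli problem. Feldman, Kim and Po\v z\'ar \cite{FKP} define a rate-independent evolution through smallest supersolutions, and this is the selection principle we use. They prove regularity in a star-shaped setting, where there are no jumps, and ask about general geometries and about the relation with viscous limits. Abedin, Feldman and Stinson \cite{AFS} show that Perron solutions are one-sided minimizers; our Lemma~\ref{l:inward} is a statement of the same kind. For the nonlocal problem, regularity is known for minimizers \cite{CRS}, \cite{DS}, and planar stable cones are classified in \cite{FR1}. The cracks $A(t)$ are not minimizers, and each is constrained by the whole previous history.

The approximating evolutions are given by the implicit time discretization, in the style of \cite{ATW}, of the kinetic law
$$
\e\cdot(\hbox{normal velocity})=(G-g)^+ ,
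$$
which describes a rate-dependent toughness. The competitors at each step are arbitrary open sets. Theorem~\ref{visc} shows that, as the viscosity vanishes, the discrete cracks are trapped between $A(t)$ and the corresponding cracks for slightly larger loads. Hence they converge to $A(t)$, without extracting subsequences, for every strictly increasing loading, and for every loading up to a countable set of load factors.

The proof of (a) has two parts. In Section~4 we show that the front is flat at small scales. This follows from a Liouville theorem, in which we use translations with a logarithmic cut-off as in \cite{SV}, \cite{DS}, \cite{CSV}. In Section~5 we show that, if a stable crack is flat at one scale $r$, then the union of the discs of radius $r$ contained in it is again stable. By minimality, $A(t)$ coincides with this union. This step takes the place of an improvement of flatness. It does not distinguish between moving and pinned parts of the front, and for this reason it applies to arbitrary loading histories.

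Let us point out the limits of the model. The comparison principle is essential, so we do not treat bounded bodies, shear modes or compressive loads. We do not describe the motion of the front during a jump. For the exceptional load factors we only obtain the two bounds on the viscous limit.

Section~6 contains the proofs of (c) and (d) and of the convergence result. In Section~7 we consider increasing loads and compare our evolution with the globally stable one.

\section{Setting of the problem}

\subsection{The reference configuration and the crack}
We identify the plane of the crack with $\R^2$. We write $|A|$ for the area, $B_r(x)$ for an open disc, and $\BB_r(x)$ for the ball of $\R^3$ with the same centre and radius. The initial crack $A_0$ is a nonempty bounded open set of class $C^2$, not necessarily connected. A {\em crack} is any bounded open set containing $A_0$.

The toughness $g\in C^2(\R^2)$ is bounded together with its first two derivatives, and $\inf g>0$. We set $\kk_c:=(8g/\pi)^{1/2}$.

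\subsection{The external loads}
The load $p\in C^1([0,T];C^2(\R^2))$ is a pressure on the faces of the crack. Equivalently, it is the normal stress that the applied forces would produce across the plane in the uncracked body. We assume that it is supported in a fixed disc, that $p(0,\cdot)$ does not vanish identically on $A_0$, and that for some constant $\Lambda$
\begin{equation}\label{load}
p\geq0,\qquad|\partial_tp|\leq\Lambda p .
\end{equation}
For instance, $p=\sum_j\lambda_j(t)p_j(x)$ with $p_j\geq0$ and with arbitrary positive $C^1$ amplitudes $\lambda_j$.

\subsection{The opening and the energy}
Let
$$
Lv(x):=\frac1{2\pi}\,{\rm p.v.}\!\int_{\R^2}\frac{v(x)-v(y)}{|x-y|^3}\,dy=(-\Delta)^{1/2}v(x),\qquad Q(v):=\tfrac12\langle Lv,v\rangle .
$$
For an open set $\Om$, let $H(\Om)\subset L^4(\R^2)$ be the completion of $C^\infty_c(\Om)$ in the norm $Q^{1/2}$. It contains every continuous function with compact support and finite energy that vanishes outside $\Om$. A capital letter denotes the Poisson extension to $\R^3$, even in $x_3$. Then $Q(v)=\frac14\int_{\R^3}|\nabla V|^2$, and $V$ minimizes this integral among all extensions of $v$.

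The Lam\'e system reduces classically to the equation $\frac14E'Lw=p$ for the opening, where $E'$ is the plane strain modulus. We take $E'=4$. The opening $w[A,p]$ and the elastic energy are then the minimum point and the minimum value in
$$
\E(A,p):=\min_{v\in H(A)}\Big\{Q(v)-\int pv\Big\}=-\frac12\int p\,w[A,p].
$$
We write $\E(t,A):=\E(A,p(t))$, so that $\partial_t\E(t,A)=-\int\partial_tp\;w[A,p(t)]$. The opening is nondecreasing in $A$ and in $p$, and $w[A,p(t)]>0$ in $A$ for every crack $A$. For $A\subset A'$, the energy release $\E(A,p)-\E(A',p)$ is nondecreasing and $2$-homogeneous in $p\geq0$.

\subsection{Some facts on the half-Laplacian}
Let $\LL:=L^1(\R^2,(1+|x|)^{-3}dx)$. We use the comparison principle, the interior estimates, and the following facts (see \cite{La}, \cite{Bo}, \cite{RS}, \cite{FR2}).
\begin{itemize}
\item[(F1)] If $w\geq0$ in $\R^2$, $Lw\geq0$ in an open set, and $w$ vanishes at a point of this set, then $w\equiv0$.
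\item[(F2)] If $Lw=p\geq0$ in $D=B_r(\xi)$ and $w\in\LL$ is bounded near $\overline D$, then in $D$
$$
w(z)=\frac1{\pi^2}\int_{\R^2\setminus D}\Big(\frac{r^2-|z-\xi|^2}{|y-\xi|^2-r^2}\Big)^{1/2}\frac{w(y)}{|z-y|^2}\,dy+w[D,p](z),
$$
and $w[D,p]\leq r\|p\|_\infty$. If $Lw\leq p$, this holds with ``$\leq$''. If $w\geq0$ and $Lw\geq0$ in $D$, then $w\geq c\,(\dist(\cdot,\partial D)/r)^{1/2}\inf_{B_{r/2}(\xi)}w$ in $D$.
\item[(F3)] Let $D$ be a disc of radius at least $1$. If $f\leq0$ in $D\cap B_2$, $f\leq1$ in $B_2$, $\|f^+\|_\LL\leq1$ and $Lf\leq1$ in $B_2\setminus\overline D$, then $f\leq C\dist(\cdot,D)^{1/2}$ in $B_{3/2}$.
\item[(F4)] The function $u(x):=(x_1^+)^{1/2}$ satisfies $Lu=0$ for $x_1>0$ and $Lu=-\frac12|x_1|^{-1/2}$ for $x_1<0$. Every nonnegative globally $C^{1/2}$ function which is $L$-harmonic for $x_1>0$ and zero for $x_1\leq0$ is a multiple of $u$. By the Kelvin transform, $((|x-\xi|^2-r^2)^+)^{1/2}|x-q|^{-2}$ is $L$-harmonic outside $\overline{B_r(\xi)}$ when $q\in\partial B_r(\xi)$.
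\end{itemize}

By a {\em solution} in an open set $\Om$, with a bounded continuous load $p\geq0$, we mean a function $0\leq w\in\LL$, locally of class $C^{1/2}$ in $\Om$, such that $Lw=p$ in $\{w>0\}\cap\Om$. Then $Lw\leq p$ in $\Om$, and $W+\|p\|_\infty|x_3|$ is subharmonic in $\BB_r(x)$ whenever $B_r(x)\subset\Om$.

Convergence of solutions is understood locally uniformly and in $\LL$. The rescaling
$$
w_{x,h}(y):=h^{-1/2}w(x+hy)
$$
preserves the $C^{1/2}$ seminorm and multiplies the load by $h^{1/2}$. Thus, if $h\to0$ and $w_{x,h}(0)$ stays bounded, a subsequence converges to a globally $C^{1/2}$ solution in $\R^2$ with zero load.

\subsection{The stress intensity factor}
Let $w\geq0$ satisfy $Lw=p$ in $D=B_r(\xi)$, let $x\in\partial D$, and let $\nu$ be the inner normal at $x$. By (F2) and the explicit Green function of the disc, the limit
$$
\kk(D,x):=\lim_{h\to0^+}h^{-1/2}w(x+h\nu)\in[0,\infty]
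$$
exists, and
\begin{equation}\label{sif}
\begin{split}
\kk(D,x)={}&\frac{\sqrt{2r}}{\pi^2}\int_{\R^2\setminus D}\frac{w(y)\,dy}{(|y-\xi|^2-r^2)^{1/2}\,|x-y|^2}\\
&+\frac{\sqrt{2/r}}{\pi^2}\int_D\frac{(r^2-|y-\xi|^2)^{1/2}}{|x-y|^2}\,p(y)\,dy .
\end{split}
\end{equation}
By Fatou's Lemma, the right-hand side is lower semicontinuous in $(w,p,D,x)$. The usual stress intensity factor is $K_I=\kk\sqrt{\pi/2}$, and Irwin's formula $G=K_I^2/E'$ reads $G=\pi\kk^2/8$.

\begin{lemma}\label{l:blow}
Let $w$ be a solution near $\overline D$, with $w>0$ in $D$ and $w(x)=0$ at a point $x\in\partial D$. Then $0<\kk(D,x)<\infty$, and $w_{x,h}(y)\to\kk(D,x)((y\cdot\nu)^+)^{1/2}$ as $h\to0$.
\end{lemma}
\begin{proof}
The limit $\kk$ is finite by H\"older continuity. It is positive by (\ref{sif}) applied to a smaller tangent disc. The convergence for $y\cdot\nu>0$ follows from (F2) by dominated convergence. Since (\ref{sif}) is finite, $w(y)|y-x|^{-5/2}$ is integrable on $B_1(x)\setminus D$. Hence every limit of $w_{x,h}$ vanishes for $y\cdot\nu<0$.
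\end{proof}

\begin{definition}
A crack $A$ is {\em stable at time $t$} if $w[A,p(t)]$ satisfies $\frac\pi8\kk(D,x)^2\leq g(x)$ for every disc $D\subset A$ and every $x\in\partial D\cap\partial A$. A solution $w$ is {\em stable in $\Om$ with toughness $\gamma$} if the same holds with $\{w>0\}$ in place of $A$ and $\gamma$ in place of $g$, for discs with $\overline D\subset\Om$.
\end{definition}

The intersection of two stable cracks is stable, by comparison. By (\ref{sif}), the disc $B_R$ has $\kk\leq CR^{-3/2}$ for large $R$. We fix $R_0$ such that $B_{R_0}$ is a crack which is stable at all times.

\begin{lemma}\label{l:stable}
{\rm(i)} The openings of the stable cracks contained in $B_{R_0}$ are bounded in $C^{1/2}(\R^2)$.

{\rm(ii)} If a sequence of stable solutions converges to a solution $w$, and the loads and the continuous toughnesses converge locally uniformly, then $w$ is stable.
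\end{lemma}
\begin{proof}
(i) Let $y\in A$, $d:=\dist(y,\partial A)$, $D:=B_d(y)$ and $x\in\partial D\cap\partial A$. Outside $D$ we have $|x-z|\leq2|y-z|$. Comparing (\ref{sif}) with (F2) at the centre gives $\kk(D,x)\geq cd^{-1/2}(w(y)-Cd)$. Hence $w\leq C\dist(\cdot,\R^2\setminus A)^{1/2}$, and the interior estimates conclude the proof.

(ii) Let $D\subset\{w>0\}$ and $x\in\partial D$ with $w(x)=0$. Shrinking $D$, we may assume that $x$ is the only zero of $w$ in $\overline D$. The functions $w_n$ have zeros tending to $x$. Otherwise $Lw\geq0$ near $x$, against (F1). Therefore the largest discs $D_n\subset\{w_n>0\}$ concentric with $D$ converge to $D$, and touch $\{w_n=0\}$ at points $x_n\to x$. We conclude by the semicontinuity of (\ref{sif}).
\end{proof}

\subsection{Inward minimality}
The following condition says that it is not convenient to close a part $S$ of the crack.

\begin{definition}
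A solution $w$ is {\em inward minimal in $\Om$ outside a set $O$, with toughness $\gamma$}, if
\begin{equation}\label{inw}
Q(\zeta)\geq\int_S\gamma
\end{equation}
whenever $S\subset(\{w>0\}\cap\Om)\setminus O$ is measurable, $\zeta\in H(\{w>0\}\cap\Om)$, and $\zeta\geq w$ on $S$. We omit $\Om$ if $\Om=\R^2$, and $O$ if it does not meet $\Om$.
\end{definition}

The condition is invariant under rescaling. By density and Egorov's Theorem it is enough to test it with compact sets $S$, and with $\zeta\in C^\infty_c(\{w>0\}\cap\Om)$ such that $\zeta>w$ on $S$. Hence it passes to the limit of solutions, provided that $|\partial O|=0$ and that compact sets disjoint from $\overline O$ are eventually disjoint from the sets $O_n$.

\begin{lemma}\label{l:half}
Let $\kk$ and $\gamma$ be positive constants.

{\rm(i)} If $\kk u$ is inward minimal with toughness $\gamma$, then $\pi\kk^2/8\geq\gamma$.

{\rm(ii)} If $\int\kk u\,L\zeta+Q(\zeta)+\gamma|\{\zeta>0,\ x_1<0\}|\geq0$ for all $0\leq\zeta\in C_c^\infty(\R^2)$, then $\pi\kk^2/8\leq\gamma$.
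\end{lemma}
\begin{proof}
Let $\varphi(s):=((s+1)^+)^{1/2}-(s^+)^{1/2}$, and let $Q_1$ be the one-dimensional analogue of $Q$. By (F4),
$$
2Q_1(\varphi)=\int_{-1}^0\frac{\varphi(s)}{2|s|^{1/2}}\,ds=\frac\pi4 .
$$
We cut off $\varphi$ for large positive $s$, which changes $Q_1(\varphi)$ by less than a given $\sigma>0$. Let $\psi_N$ be a cut-off function equal to $1$ on $[-N,N]$ and to $0$ outside $[-N-1,N+1]$, and set $\zeta_N:=\kk\varphi(x_1)\psi_N(x_2)$. The symbol of $L$ is at most the sum of the two one-dimensional symbols, and $Q_1(\psi_N)=O(\log N)$. Hence $Q(\zeta_N)\leq2N\kk^2(\frac\pi8+\sigma)+o(N)$.

For (i), test with $\zeta_N(x_1-1,x_2)$ and $S=(0,1)\times(-N,N)$. For (ii), test with mollifications of $\zeta_N$, noting that $\langle\kk Lu,\zeta_N\rangle=-2N\kk^2\frac\pi4+O(1)$. In both cases divide by $2N$ and let $N\to\infty$ and $\sigma\to0$.
\end{proof}

\begin{lemma}\label{l:nondeg}
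There is a universal $c>0$ with the following property. If $w$ is inward minimal in $B_r(y)$ with a constant toughness $\gamma$, and $w(y)>0$, then
$$
\sup_{\BB_r(y)}W+r\|p\|_\infty\geq c\sqrt{\gamma r}.
$$
\end{lemma}
\begin{proof}
We may take $y=0$ and $\gamma=1$. For $\rho\leq r$ set $a=a(\rho):=\rho^{-1/2}\sup_{\BB_\rho}W+\rho^{1/2}\|p\|_\infty$. We test (\ref{inw}) with the product of $w$ and a cut-off function. By Caccioppoli's inequality, $|\{w>0\}\cap B_{\rho/2}|\leq Ca^2\rho^2$, and so $\|w\|_{L^1(B_{\rho/2})}\leq Ca^3\rho^{5/2}$.

In $\BB_{\rho/4}$ the function $W$ is bounded by the Poisson extension of $w1_{B_{\rho/2}}$ plus $Ca\rho^{-1/2}|x_3|$. The mean value inequality for $W+\|p\|_\infty|x_3|$ gives, for $\theta<1/8$,
$$
a(\theta\rho)\leq C\big(\theta^{1/2}a+\theta^{-5/2}a^3\big).
$$
Fix $\theta$ small. If $a(r)$ is below a universal constant, then $a(\theta^jr)\to0$. This is impossible, because $a(\rho)\geq\rho^{-1/2}w(0)$.
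\end{proof}

\begin{remark}\label{r:nondeg}
Let $w_n$ be inward minimal in a fixed disc centred at $y$, with toughness bounded from below and with loads tending to zero. Suppose that $(w_n-w)^+\to0$ locally uniformly and in $\LL$, where $w\in\LL$ is continuous and vanishes near $y$. Then $w_n=0$ in a fixed neighbourhood of $y$ for large $n$. Indeed $W\leq C|x_3|$ near $y$, and we apply Lemma~\ref{l:nondeg} with a small fixed radius.
\end{remark}

\subsection{Minimizers}
Given an open set $O$, a load $p$, and a continuous function $\gamma>0$, let
\begin{equation}\label{J}
J(v):=Q(v)-\int pv+\int_{\{v>0\}\setminus O}\gamma .
\end{equation}
When $v\in\LL$ has only locally finite energy we use just the increments of $J$ under compactly supported perturbations. Minimizers exist by the direct method. They are nonnegative if their exterior values are, because $J(v^+)\leq J(v)$. The next lemma is essentially known (see \cite{CRS}, \cite{DS}).

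\begin{lemma}\label{l:min}
Let $v\geq0$ minimize $J$ under perturbations in $H(\Om)$. Then $v$ is a solution in $\Om$, and $Lv=p$ in $O\cap\Om$. Moreover $v$ is stable in $\Om$, and inward minimal in $\Om$ outside $O$, with toughness $\gamma$. If $B_r(y)\subset\Om$, then
\begin{equation}\label{hold}
[v]_{C^{1/2}(B_{r/2}(y))}\leq C\Big(r^{-1/2}\sup_{\BB_r(y)}V+r^{1/2}\|p\|_\infty+\sup_{B_r(y)}\gamma^{1/2}\Big).
\end{equation}
\end{lemma}
\begin{proof}
The competitors $(v-s\zeta)^+$, with $\zeta\geq0$, give $Lv\leq p$ in $\Om$. Let $\tilde V$ be the harmonic replacement of $V$ in a ball $\BB_\rho\subset\BB_r(y)$ centred on the plane. By minimality,
$$
\int|\nabla(V-\tilde V)|^2\leq C\big(\rho^2\sup\gamma+\rho^3\|p\|_\infty^2\big).
$$
The Dirichlet integral of a harmonic function decays like the cube of the radius. The usual iteration, started by Caccioppoli's inequality, then bounds $\rho^{-2}\int_{\BB_\rho}|\nabla V|^2$. This gives (\ref{hold}) by Campanato's criterion. The equation in $\{v>0\}\cup O$ follows by variations supported there.

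If $\zeta$ and $S$ are as in (\ref{inw}), then $J((v-\zeta)^+)\leq J(v)+Q(\zeta)-\int_S\gamma$. This proves inward minimality. Finally, for $0\leq\zeta\in C_c^\infty(\Om)$ the competitor $v+\zeta$ gives
$$
\int vL\zeta-\int p\zeta+Q(\zeta)+\int_{\{\zeta>0=v\}}\gamma\geq0 .
$$
We rescale this inequality at a zero of $v$ touched by a disc contained in $\{v>0\}$. Stability follows from Lemmas~\ref{l:blow} and \ref{l:half}(ii).
\end{proof}

\section{Irreversible quasistatic evolution}

We say that a family of cracks, indexed by $t\in[0,T]$, is {\em admissible} if it is increasing and each of its members is stable at the corresponding time.

\begin{proposition}
There exists a smallest admissible family $t\mapsto A(t)$. It is left-continuous, that is, $A(t)=\bigcup_{s<t}A(s)$ for $t>0$.
\end{proposition}
\begin{proof}
Admissible families are closed under finite intersections, and the constant family $B_{R_0}$ is admissible. Let $A(t)$ be the interior of the intersection of their members at time $t$, and let $w(t)$ be the infimum of the corresponding openings. By Lemma~\ref{l:stable}, $w(t)$ is a uniform limit of openings of stable cracks, and it is a stable solution. Its positivity set is open and lies in every member, hence in $A(t)$. Conversely, $w(t)\geq w[A(t),p(t)]>0$ in $A(t)$. Therefore $w(t)=w[A(t),p(t)]$, and $A(t)$ is stable.

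In the same way $\bigcup_{s<t}A(s)$ is stable at time $t$. It can replace $A(t)$ in the family, so it coincides with $A(t)$.
\end{proof}

From now on $A(t)$ denotes this family, which we call the {\em minimal evolution}, and $w(t)$ is its opening. We have $A(0)=A_0$ if $A_0$ is stable at time $0$. It is convenient to add an instant $0^-$ before $0$, with $A(0^-):=A_0$. For $t<T$ we let $A(t^+)$ be the interior of $\bigcap_{s>t}A(s)$. The {\em jump times} are the discontinuity points of $t\mapsto|A(t)|$. The total energy is
$$
\F(t):=\E(t,A(t))+\int_{A(t)}g .
$$

\begin{theorem}\label{main}
The minimal evolution has the following properties.
\begin{itemize}
\item[(a)] The sets $A(t)$ are of class $C^1$, uniformly in $t$. There is $r>0$ such that each of them is a union of discs of radius $r$.
\item[(b)] At every $x\in\partial A(t)$, with inner normal $\nu$, the limit
$$
\kk(t,x):=\lim_{h\to0^+}h^{-1/2}w(t,x+h\nu)
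$$
exists, and $\frac\pi8\kk(t,x)^2\leq g(x)$. Equality holds if $x\notin\overline{A(s)}$ for all $s<t$. The inequality holds also for $A(t^+)$ at time $t$, with equality on $\partial A(t^+)\setminus\overline{A(t)}$.
\item[(c)] For every $\eta>0$ there is $M_\eta$ such that, for all $t$ and all cracks $A\supset A(t)$,
$$
\E(t,A(t))\leq\E(t,A)+\int_{A\setminus A(t)}\big((1+\eta)g+M_\eta\dist(x,A(t))\big)\,dx .
$$
\item[(d)] For every $t\in[0,T]$,
$$
\F(t)+\sum_{0\leq s<t}\big(\F(s)-\F(s^+)\big)=\F(0)-\int_0^t\!\!\int_{\R^2}\partial_tp(s)\,w(s)\,dx\,ds .
$$
The terms of the sum are nonnegative, and they vanish unless $s$ is a jump time.
\end{itemize}
\end{theorem}

We now define the viscous approximation. Given $\e,\tau>0$, let $t_i:=i\tau$. Starting from $A_0$, we choose $v_i\in H(\R^2)$ as any minimizer of
\begin{equation}\label{scheme}
Q(v)-\int p(t_i)v+\int_{\{v>0\}\setminus A_{i-1}}\Big(g+\frac\e\tau\dist(x,A_{i-1})\Big)dx ,
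\end{equation}
and we set $A_i:=\{v_i>0\}$. By Lemma~\ref{l:min} and (F1), $A_i$ is open and contains $A_{i-1}$. It is bounded for large $\e/\tau$, as we shall see. It therefore minimizes the sum of $\E(t_i,A)$ and of the surface and viscous terms among all cracks $A\supset A_{i-1}$. We set $A^{\e,\tau}(t):=A_i$ for $t_i\leq t<t_{i+1}$. For $\lambda>0$ let $A_\lambda(t)$ be the minimal evolution for the load $\lambda p$; it increases with $\lambda$.

\begin{theorem}\label{visc}
Let $\e_n\to0$ and $\tau_n/\e_n\to0$, and set $A^n:=A^{\e_n,\tau_n}$. Let $t\in(0,T]$, let $K\subset A(t)$ be compact, and let $\lambda>1$. Then for all large $n$
\begin{equation}\label{sand}
K\subset A^n(t)\subset A_\lambda(t).
\end{equation}
Moreover, $|A^n(t)\triangle A(t)|\to0$ at every $t\in(0,T)$ which is not a jump time, in each of the following cases:
\begin{itemize}
\item[(i)] $\partial_tp\geq cp$ for some $c>0$;
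\item[(ii)] $p=\mu\,p_0$, where $p_0$ is any load as in Section~2 and the factor $\mu>0$ lies outside a countable set depending only on $p_0$, $g$ and $A_0$.
\end{itemize}
\end{theorem}

The proofs occupy the rest of the paper. We begin with the variational property of the minimal evolution.

\begin{lemma}\label{l:inward}
Let $0^-\leq s<t$. Then $w(t)$ is inward minimal outside $A(s)$ with toughness $e^{-2\Lambda(t-s)}g$, and
\begin{equation}\label{lower}
\E(t,A(s))-\E(t,A(t))\geq e^{-2\Lambda(t-s)}\int_{A(t)\setminus A(s)}g .
\end{equation}
If $\partial_tp\geq0$, the exponential factor can be omitted.
\end{lemma}
\begin{proof}
Let $\overline p:=e^{\Lambda(t-s)}p(t)$, or $\overline p:=p(t)$ if $\partial_tp\geq0$. By (\ref{load}), $\overline p\geq p(t')$ for $s\leq t'\leq t$. Let $v$ minimize (\ref{J}) in $H(A(t))$, with load $\overline p$, $O=A(s)$ and $\gamma=g$. By Lemma~\ref{l:min} and comparison, $v\leq w[A(t),\overline p]$. So $v$ is continuous on $\R^2$, the set $A^*:=\{v>0\}$ contains $A(s)$, and $v=w[A^*,\overline p]$.

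For $s<t'\leq t$ the crack $A(t')\cap A^*$ is stable at time $t'$. Indeed, a point of its front lies either on $\partial A(t')$, where we compare with $w(t')$, or in $A(t)\cap\partial A^*$, where we compare with $v$ and use Lemma~\ref{l:min}. Replacing $A(t')$ by $A(t')\cap A^*$ for these times we get an admissible family. Hence $A^*=A(t)$, and $v$ is a multiple of $w(t)$. The conclusions follow from Lemma~\ref{l:min} and from $J(v)\leq J(w[A(s),\overline p])$.
\end{proof}

\section{Flatness of the front at small scales}

We first prove a strong comparison principle which requires no regularity of the fronts.

\begin{lemma}\label{l:touch}
Let $v\leq w$ near a point $x$, where $v$ and $w$ are solutions near $x$, with $w(x)=0$ and $x\in\overline{\{v>0\}}$. Suppose that near $x$ the function $v$ is inward minimal with a constant toughness $\gamma_1>0$, and $w$ is stable with a constant toughness $\gamma_2$. Then $\gamma_1\leq\gamma_2$.
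\end{lemma}
\begin{proof}
By Remark~\ref{r:nondeg} the rescalings of $v$ at $x$ do not tend to zero. Hence $v(y)\geq c|y-x|^{1/2}$ along a sequence $y\to x$, and
$$
m:=\liminf_{y\to x,\ v(y)>0}\frac{w(y)}{v(y)}\in[1,\infty).
$$
Let $y_n\to x$ realize this lower limit, and let $d_n:=\dist(y_n,\{v=0\})\to0$. Along a subsequence, $v_{y_n,d_n}\to v_*$ and $w_{y_n,d_n}\to w_*$. Both limits are $L$-harmonic in $B_1$. We have $w_*\geq mv_*$ in $\R^2$, with equality at $0$. By (F1), $w_*=mv_*$.

By Remark~\ref{r:nondeg}, $v_*\not\equiv0$. So $v_*>0$ in $B_1$, while $v_*(z)=0$ at some $z\in\partial B_1$. Let $\kk:=\kk(B_1,z)$ be computed for $v_*$. Lemma~\ref{l:stable}(ii), applied to $w_*$, gives $\pi m^2\kk^2/8\leq\gamma_2$. Lemmas~\ref{l:blow} and \ref{l:half}(i), applied to $v_*$, give $\pi\kk^2/8\geq\gamma_1$.
\end{proof}

The next lemma says that a subcritical field cannot sustain any crack beyond the constraint.

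\begin{lemma}\label{l:pin}
Let $\kk\geq0$ and $\gamma>\pi\kk^2/8$ be constants, and let $0\leq b_n\to0$. Let $w_n$ be solutions in $\R^2$, with loads tending uniformly to zero, such that $w_n\leq C(1+|x|)^{1/2}$ and $(w_n-\kk u)^+\to0$ locally uniformly. If $w_n$ is inward minimal in $B_3$ outside $\{x_1\geq b_n\}$ with toughness $\gamma$, then $w_n=0$ in $B_1\cap\{x_1<b_n\}$ for large $n$.
\end{lemma}
\begin{proof}
We may assume $\kk>0$. By Remark~\ref{r:nondeg} there are $\delta_n\to0^+$ such that $w_n=0$ in $B_2\cap\{x_1<-\delta_n\}$. Choose $R_n\to\infty$ with $R_n(\delta_n+b_n)\to0$.

Suppose that $w_n(z)>0$ at a point $z\in B_1$ with $z_1<b_n$. Slide from the left a disc of radius $R_n$, centred on the line $\{x_2=z_2\}$, until it touches the closure of $\{w_n>0\}\cap B_2$. Let $D_n=B_{R_n}(\xi_n)$ be its final position and $x^n$ a contact point. Then $-\delta_n\leq x^n_1<b_n$ and $|x^n_2-z_2|^2\leq2R_n(\delta_n+b_n)$, so $|x^n|\leq1+o(1)$.

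Let $q_n$ be the leftmost point of $\overline{D_n}$, and let
$$
\Psi_n(x):=(2R_n)^{3/2}\big((|x-\xi_n|^2-R_n^2)^+\big)^{1/2}|x-q_n|^{-2}.
$$
It is $L$-harmonic outside $\overline{D_n}$, and $\Psi_n=(1+o(1))\dist(\cdot,D_n)^{1/2}$ on bounded sets. Thus $(w_n-\kk\Psi_n)^+\to0$ locally uniformly and in $\LL$. By (F3), $w_n\leq(\kk+o(1))\Psi_n$ in $B_{3/2}$. The right-hand side vanishes at $x^n$ and is stable near $x^n$ with toughness $\pi\kk^2/8+o(1)$. This contradicts Lemma~\ref{l:touch}.
\end{proof}

We can now classify the blow-up limits.

\begin{theorem}\label{t:liouville}
Let $w\not\equiv0$ be a globally $C^{1/2}$ solution in $\R^2$ with zero load and $w(0)=0$. Let $O$ be either empty or an open half-plane on which $w>0$. Suppose that $w$ is stable, and inward minimal outside $O$, with the same constant toughness $\gamma$. Then, up to a rigid motion, $w$ is a multiple of $u$.
\end{theorem}
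\begin{proof}
{\em Case 1: $w$ vanishes at a point of $\partial O$.} We may assume that this point is $0$ and that $O=\{x_1>0\}$. Formula (\ref{sif}) for $D_R:=B_R(Re_1)$ gives
\begin{equation}\label{bigdisc}
\frac1{\pi^2}\int_{\R^2\setminus D_R}\Big(\frac{|y|^2}{2R}-y_1\Big)^{-1/2}\frac{w(y)}{|y|^2}\,dy\leq\Big(\frac{8\gamma}\pi\Big)^{1/2}.
\end{equation}
As $R\to\infty$, the contribution of $\{y_1<0\}$ increases to
$$
I:=\frac1{\pi^2}\int_{\{y_1<0\}}\frac{w(y)}{|y_1|^{1/2}|y|^2}\,dy<\infty .
$$
Hence the limit of $w_{0,R}$, along a suitable sequence $R\to\infty$, vanishes for $y_1\leq0$. By (F4) it equals $\kk u$ for some $\kk\geq0$. The contribution of $O\setminus D_R$ to (\ref{bigdisc}) equals the corresponding integral for $w_{0,R}$ and $D_1$. By Fatou's Lemma, its lower limit is at least $\kk$. Therefore $I+\kk\leq(8\gamma/\pi)^{1/2}$.

If $I>0$, Lemma~\ref{l:pin} applies to $w_{0,R}$ with $b_n=0$, and shows that $w=0$ for $x_1<0$. Thus $I=0$ in any case, and we conclude by (F4).

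{\em Case 2: $w>0$ on $\overline O$.} Let $A:=\{w>0\}$ and $Z:=\{w=0\}$. Fix $R$ large. For $0<\eta<1$, let $v=v_\eta$ minimize (\ref{J}) in $w+H(A\cap B_R)$, with zero load and toughness $(1+\eta)\gamma$. By comparison $0\leq v\leq w$. We apply (\ref{hold}) in discs of radius $\min\{1,\dist(y,Z)\}$ and use $V\leq W\leq C\dist(\cdot,Z)^{1/2}$. This shows that $v$ is a solution in $B_{R-2}$, bounded in $C^{1/2}(B_{R-2})$ independently of $\eta$.

{\em Step 1: $v_\eta\to w$ uniformly in $B_{R-2}$ as $\eta\to0$.} Let $\zeta:=w-v$ and $S:=(A\cap\{v=0\})\setminus O$. Since $\langle Lw,\zeta\rangle=0$, the inequality $J(v)\leq J(w)$ reads $Q(\zeta)\leq(1+\eta)\gamma|S|$.

By the maximum principle $A$ is unbounded, so we can fix $0\leq\varphi\in C_c^\infty(A\setminus\overline{B_R})$ with $\varphi\not\equiv0$. Then $L\varphi\leq-c<0$ on $B_R$. The inward minimality of $w$ gives, for $s>0$,
$$
\gamma|S|\leq Q(\zeta+s\varphi)\leq Q(\zeta)-cs\|\zeta\|_{L^1}+s^2Q(\varphi).
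$$
Optimizing in $s$ we get $\|\zeta\|^2_{L^1}\leq C\eta|B_R|$, and the claim follows.

{\em Step 2: small translations are admissible.} By Lemmas~\ref{l:min} and \ref{l:touch}, the closure of $\{v>0\}$ does not meet $Z\cap B_{R-2}$. By Step~1, for small $\eta$ we also have $v>0$ on $\overline O\cap\overline{B_{R/2}}$.

Let $\chi$ be a radial cut-off function in $\R^3$, equal to $1$ in $\BB_{\sqrt R}$ and to $0$ outside $\BB_{R/4}$, with $|\nabla\chi(X)|\leq C/(|X|\log R)$. For a unit vector $e$ in the plane, define $V^\pm$ by $V^\pm(X\pm h\chi(X)e)=V(X)$, and let $v^\pm$ be the traces. For small $h$ the functions $v^\pm$, $v\wedge v^+$ and $v\vee v^+$ belong to $w+H(A\cap B_R)$, and are positive on $O\cap B_{R/2}$.

{\em Step 3: $w$ is monotone in every direction.} The Jacobians of the two maps are affine in $h$, so the area terms cancel in $J(v^+)+J(v^-)-2J(v)$. The increments of $Q$ are bounded by those of the Dirichlet integrals of $V^\pm$, whose first order terms cancel as well. Since $V\leq W\leq C|X|^{1/2}$, Caccioppoli's inequality gives $\int_{\BB_\rho}|\nabla V|^2\leq C\rho^2$ for $\rho\leq R/4$. Hence
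$$
J(v^+)+J(v^-)-2J(v)\leq Ch^2\int|\nabla\chi|^2|\nabla V|^2\leq\frac{Ch^2}{\log R},
$$
with $C$ independent of $R$ and $\eta$. On the other hand, setting $f:=v-v^+$ and denoting its positive and negative parts by $f_+$ and $f_-$,
$$
J(v\wedge v^+)+J(v\vee v^+)=J(v)+J(v^+)-\frac1{2\pi}\iint\frac{f_+(x)f_-(y)}{|x-y|^3}\,dx\,dy .
$$
By the minimality of $v$, the double integral is at most $Ch^2/\log R$.

In $B_{\sqrt R/2}$ we have $f=v-v(\cdot-he)$. Fix nonnegative $\varphi_1,\varphi_2\in C_c^\infty(\R^2)$. Dividing by $h^2$ and letting $h\to0$ we obtain, for large $R$,
$$
\langle\partial_ev,\varphi_1\rangle_+\,\langle\partial_ev,\varphi_2\rangle_-\leq C(\varphi_1,\varphi_2)/\log R .
$$
We let $\eta\to0$ and then $R\to\infty$. It follows that the distribution $\partial_ew$ has a sign, for every $e$.

The closed sets $\{e:\partial_ew\geq0\}$ and $\{e:\partial_ew\leq0\}$ are opposite to each other and cover the circle, so they intersect. Thus $w$ is a monotone function of one variable, $Z$ is a half-plane, and (F4) applies.
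\end{proof}

We say that $A$ is {\em $\delta$-flat at scale $r$} if every point of $\partial A$ is the origin of a system of orthonormal coordinates in which
\begin{equation}\label{flat}
B_{8r}\cap\{y_1>\delta r\}\subset A\cap B_{8r}\subset\{y_1>-\delta r\}.
\end{equation}

\begin{proposition}\label{p:flat}
For every $\delta>0$ there is $\eta>0$ with the following property. For every crack $O$ of class $C^1$ there is $r_O>0$ such that, if $O\subset A\subset B_{R_0}$, $A$ is stable at some time $t$, and $w[A,p(t)]$ is inward minimal outside $O$ with toughness $(1-\eta)g$, then $A$ is $\delta$-flat at every scale $r\leq r_O$.
\end{proposition}

It is important that $\eta$ does not depend on $O$.

\begin{proof}
Otherwise, for $\eta=1/n$ there is a set $O_n$ for which the conclusion fails at arbitrarily small scales. Choose a counterexample $A_n$, a point $x_n\in\partial A_n$, and a scale $r_n\leq1/n$ so small that $O_n$ is $1/n^2$-flat at scale $nr_n$. We rescale by $r_n$ around $x_n$.

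Along a subsequence the sets $O_n$ converge locally to a set $O$, which is empty or a half-plane. By Lemma~\ref{l:stable}, the openings converge to a solution $w$ with $w(0)=0$. It is stable, and inward minimal outside $O$, with the constant toughness $\lim g(x_n)$. By (F1), either $w\equiv0$ or $w>0$ in $O$. So, by Theorem~\ref{t:liouville}, the set $P:=\{w>0\}\cup O$ is empty or a half-plane.

Compact subsets of $P$ are eventually contained in the rescaled cracks. Compact sets disjoint from $\overline P$ are eventually disjoint from them, by Remark~\ref{r:nondeg}. Since $0$ lies on all the rescaled fronts, $P$ is a half-plane with $0\in\partial P$. Hence (\ref{flat}) holds at $x_n$ for large $n$, a contradiction.
\end{proof}

\section{Regularity of the front and Griffith's criterion}

For a crack $A$ and $r>0$, let $A^{[r]}$ be the union of all open discs of radius $r$ contained in $A$.

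\begin{proposition}\label{p:open}
There are $\delta_0,r_0>0$, depending only on the data, with the following property. If $A\subset B_{R_0}$ is stable at time $t$ and $\delta_0$-flat at a scale $r\leq r_0$, then $A^{[r]}$ is a crack which is stable at time $t$.
\end{proposition}
\begin{proof}
We take $r_0$ so small that $A_0^{[r]}=A_0$. We write $\delta=\delta_0$, $\tilde A:=A^{[r]}$ and $\tilde w:=w[\tilde A,p(t)]$. At points of $\partial\tilde A\cap\partial A$ the stability condition follows by comparison. So let $x\in\partial\tilde A\cap A$.

{\em Step 1: the front of $\tilde A$ near $x$.} There is a disc $D=B_r(\xi)\subset A$ with $x\in\partial D$, and $\dist(x,\partial A)<r$. We use the coordinates (\ref{flat}) at a point of $\partial A$ nearest to $x$. Then
\begin{equation}\label{centres}
\xi'_1\geq(1-\delta)r\qquad\hbox{whenever }B_r(\xi')\subset A\hbox{ and }|\xi'|\leq4r .
\end{equation}
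Moreover $x_1\leq\delta r$, since otherwise $x\in\tilde A$. In particular $|\xi_1-r|\leq\delta r$. The point $x$ and the compact set $\mathcal T:=\partial D\cap\partial A$ lie on the arc of $\partial D$ where the inner normal satisfies $\nu_1\geq1-2\delta$. This arc has length at most $C\sqrt\delta\,r$, which we assume to be less than $r/200$.

The set $\mathcal T$ has points on both sides of $x$ on this arc. If not, there would be a vector $e$ with $e\cdot(x-\xi)>0$ and $e\cdot(a-\xi)<0$ for all $a\in\mathcal T$. Then, for small $s>0$, the disc $D+se$ would lie in $A$ and contain $x$. Let $\Gamma\ni x$ be the closed arc joining the nearest points $a,b\in\mathcal T$ on the two sides.

We claim that $\Gamma\cap\tilde A=\emptyset$. Suppose that a disc $B_r(\xi')\subset A$ meets $\Gamma$. It contains neither $a$ nor $b$, so its intersection with $\partial D$ is a subarc of $\Gamma$. Since this arc is short, $|\xi'-(\xi-2re_1)|\leq C\sqrt\delta\,r$, against (\ref{centres}).

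Next we claim that
\begin{equation}\label{cone}
|(y-z)\cdot\nu(z)|\leq\tfrac12|y-z|\quad\hbox{for }z\in\Gamma,\ y\in\tilde A\setminus D,\ |y-z|\leq r/50 .
\end{equation}
Since $y\notin D$, we have $(y-z)\cdot\nu(z)\leq|y-z|^2/2r$. For the opposite bound, let $y\in B_r(\xi')\subset A$. As $z\notin B_r(\xi')$, we have $(y-z)\cdot(\xi'-z)>0$. Moreover $|\xi'-z|\leq1.02\,r$, and $\xi_1'-z_1\geq(1-2\delta)r$ by (\ref{centres}). So, for small $\delta$, the direction of $\xi'-z$ differs from $\nu(z)$ by less than $1/2$. This proves (\ref{cone}).

The two claims show that every disc contained in $\tilde A$ and touching $x$ has the same normal as $D$. It remains to prove that $\kk(D,x)\leq\kk_c(x)$, where $\kk$ is computed for $\tilde w$. This inequality holds at $a$ and $b$ by comparison with $A$. So it is enough to show that $\kk(D,\cdot)-\kk_c$ is convex along $\Gamma$.

{\em Step 2: convexity.} Let $z(s)$ be the arc-length parametrization of $\Gamma$. Set
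\begin{gather*}
f_y(s):=|z(s)-y|^{-2},\qquad d\mu:=\frac{\tilde w(y)\,dy}{(|y-\xi|^2-r^2)^{1/2}}\ \hbox{ on }\tilde A\setminus D,\\
m:=\int|y-\xi|^{-2}\,d\mu .
\end{gather*}
The first term of (\ref{sif}) is $\pi^{-2}\sqrt{2r}\int f_y(s)\,d\mu(y)$. Since $\tilde w\geq w[A_0,p(t)]$, we have $m\geq m_0>0$, with $m_0$ depending only on the data.

Let $\mathcal N:=B_{r/100}(a)$ and $q(s):=|z(s)-y|^2$, so that $f_y''=q^{-2}(2q'^2/q-q'')$. If $y\in\mathcal N\cap\tilde A\setminus D$, then (\ref{cone}) gives $q'^2\geq3q$, while $q''\leq3$. Hence
\begin{equation}\label{near}
f_y''(s)\geq3|z(s)-y|^{-4}.
\end{equation}
If $y\notin\mathcal N\cup D$, then $|f_y''|\leq Cr^{-2}|y-\xi|^{-2}$. So the points outside $\mathcal N$ contribute at least $-Cmr^{-2}$ to the second derivative of $\int f_y\,d\mu$.

We now find a part of $\mathcal N$ whose contribution is larger. Let $\theta$ be small and $\delta\leq\theta^2/100$. We translate the second coordinate so that $\xi_2=0$. By (\ref{flat}), the disc $D^*$ of radius $r$ centred at $((1+\delta)r,\theta r)$ lies in $\tilde A$. Let
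$$
\Sigma:=\{\theta^2r/5\leq y_1\leq\theta^2r/4,\ \ |y_2-\theta r|\leq\theta r/10\}.
$$
Since $D\subset\{y_1>-\delta r+y_2^2/2r\}$, the rectangle $\Sigma$ does not meet $D$. It is contained in $D^*\cap\mathcal N$, and for $y\in\Sigma$ and $z\in\Gamma$
$$
\dist(y,\partial D^*)\geq c\theta^2r,\qquad|y-\xi|^2-r^2\leq C\theta^2r^2,\qquad|y-z|\leq C\theta r .
$$
By (F2) in $D$ we have $\tilde w\geq crm$ on $B_{3r/4}(\xi)$. By the last assertion of (F2), applied in $D^*$, we get $\tilde w\geq c\theta rm$ on $\Sigma$. Thus $\mu(\Sigma)\geq cm\theta^3r^2$. By (\ref{near}), the contribution of $\Sigma$ to the second derivative is at least $cm\theta^{-1}r^{-2}$.

Here $c$ and $C$ are universal. We fix $\theta$, and then $\delta_0$, so that $c\theta^{-1}-C\geq1$. By (\ref{near}) the integral over $\mathcal N\setminus\Sigma$ is a convex function on the closed arc. The remaining part of the first term of (\ref{sif}) has second derivative at least $cm_0r^{-3/2}$.

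In the second term of (\ref{sif}), moving $z$ along $\partial D$ amounts to rotating $p$ about $\xi$. Its second derivative is therefore $O(r^{-1/2})$. The second derivative of $\kk_c(z(s))$ is $O(r^{-1})$. For $r_0$ small, the convexity follows.
\end{proof}

\begin{lemma}\label{l:C1}
Fix $r\leq r_0$. The cracks $A\subset B_{R_0}$ which are stable at some time, are $\delta_0$-flat at scale $r$, and satisfy $A=A^{[r]}$, are uniformly of class $C^1$.
\end{lemma}
\begin{proof}
Use the coordinates (\ref{flat}) in the square $\{|y_1|,|y_2|<r/100\}$. By (\ref{centres}), a disc of radius $r$ contained in $A$ meets this square, if at all, in an epigraph $\{y_1>\varphi(y_2)\}$ with $|\varphi'|\leq1$. So $A$ is a Lipschitz epigraph in the square. Every point of $\partial A$ lies on the boundary of such a disc.

It is enough to show that the normals of these discs have a common modulus of continuity. If not, there are cracks $A_n$ as in the statement, and points $x_n,x_n'\in\partial A_n$ with the same limit $x$, whose normals tend to $\nu\neq\nu'$. By Lemma~\ref{l:stable}(i), a subsequence of the openings converges to a solution $w\not\equiv0$ with $w(x)=0$. By (F1), $w$ is positive in both limit discs. Lemma~\ref{l:blow} then gives two different limits for $w_{x,h}$, which is absurd.
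\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm(a)} and {\rm(b)}]
Let $\eta$ correspond to $\delta_0$ in Proposition~\ref{p:flat}. Choose $0^-=s_0<s_1<\dots<s_N=T$ with $e^{-2\Lambda(s_{j+1}-s_j)}\geq1-\eta$. Suppose that $O:=A(s_j)$ is of class $C^1$ and is a union of discs of radius $\rho_j$. This is true for $j=0$.

Let $\rho_{j+1}:=\min\{\rho_j,r_0,r_O\}$. By Lemma~\ref{l:inward} and Proposition~\ref{p:flat}, $A(t)$ is $\delta_0$-flat at scale $\rho_{j+1}$ for $s_j<t\leq s_{j+1}$. By Proposition~\ref{p:open}, the sets $A(t)^{[\rho_{j+1}]}$ are stable. They increase with $t$ and contain $O$, so we may substitute them for $A(t)$ on this interval and obtain an admissible family. By minimality, $A(t)=A(t)^{[\rho_{j+1}]}$. Lemma~\ref{l:C1} now gives the uniform $C^1$ regularity on the interval. After $N$ steps, (a) is proved.

By (a), every point of the front is touched by an interior disc. So $\kk(t,x)$ exists, and $\frac\pi8\kk^2\leq g$ by stability. If $x\notin\overline{A(s)}$, then Lemmas~\ref{l:inward}, \ref{l:blow} and \ref{l:half}(i) give
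$$
\tfrac\pi8\kk(t,x)^2\geq e^{-2\Lambda(t-s)}g(x).
$$
If this holds for all $s<t$, we obtain equality.

Finally, by (a), $A(t^+)$ is of class $C^1$ and is a union of discs of radius $r$. Its opening at time $t$ is the uniform limit of $w(s)$ as $s\to t^+$. It is therefore stable, and inward minimal outside $A(t)$, with toughness $g$. The same argument applies.
\end{proof}

\section{Energy balance and the vanishing viscosity limit}

The remaining statements rest on the following barrier property.

\begin{proposition}\label{p:barrier}
For every $\eta>0$ there is $M_\eta$ with the following property. Let $M\geq M_\eta$ and $t\in[0,T]$, and let $O\subset A(t)$ be a crack. Then every minimizer $v\in H(\R^2)$ of (\ref{J}), with load $p(t)$ and toughness $(1+\eta)g+M\dist(\cdot,O)$, vanishes outside $A(t)$.
\end{proposition}
\begin{proof}
Since $Lv\leq p(t)$ in $\R^2$, we have $v\leq L^{-1}p(t)\leq C$. If $v(y)>0$ and $\rho:=\dist(y,O)>0$, Lemma~\ref{l:nondeg} in $B_{\rho/2}(y)$ gives $\sqrt M\rho\leq C(1+\rho)$. Hence, for large $M$,
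$$
d:=\sup\{\dist(y,A(t)):v(y)>0\}\leq CM^{-1/2}.
$$
If $d=0$ we are done, since $A(t)$ is of class $C^1$. We suppose that $d>0$ and show first that, for large $M$,
\begin{equation}\label{excess}
v\leq w(t)+C\sqrt d .
\end{equation}

Let $m$ be the supremum of $v$ outside $A(t)$. By comparison, $v\leq w(t)+m$. Let $y\notin A(t)$ with $v(y)>0$. We apply (F2) at the centre of $B_{4d}(y)$. Since $w(t,z)\leq C|z-y|^{1/2}$, the Poisson average of $w(t)$ is at most $C\sqrt d$. By Theorem~\ref{main}(a), the set $\{\dist(\cdot,A(t))>d\}$, on which $v=0$, has Poisson measure at least $c>0$. Thus $m\leq(1-c)m+C\sqrt d$, which proves (\ref{excess}).

Assume now that the proposition is false. We get sequences $M_n\to\infty$, $t_n$, $O_n$ and $v_n$ with $0<d_n\to0$. Let $x_n\in\overline{\{v_n>0\}}$ have distance $d_n$ from $A(t_n)$. We may assume that $x_n\to x$ and, after rotations, that $x_n+d_ne_1\in\partial A(t_n)$. By Theorem~\ref{main}(a) we can choose $N_n\to\infty$ so slowly that $h_n:=N_nd_n\to0$ and
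$$
A(t_n)\cap B_{3h_n}(x_n)\subset\{(y-x_n)\cdot e_1\geq d_n/2\}.
$$
We rescale by $h_n$ around $x_n$. By (a), (F4) and Lemma~\ref{l:stable}, a subsequence of the rescaled openings $w(t_n)$ converges to $\kk u$, with $\pi\kk^2/8\leq g(x)$. By (\ref{excess}), the rescaled $v_n$ exceed these openings by at most $CN_n^{-1/2}$. For large $n$ they are inward minimal in $B_3$ outside $\{y_1\geq1/(2N_n)\}$, with toughness $(1+\eta/2)g(x)$. Lemma~\ref{l:pin} shows that $v_n=0$ near $x_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm(c)} and {\rm(d)}]
Apply Proposition~\ref{p:barrier} with $O=A(t)$. The minimum of $J$ is then $\E(t,A(t))$. Testing with $w[A,p(t)]$ gives (c).

Let $\Phi(t):=\F(t)-\int_0^t\partial_t\E(t',A(t'))\,dt'$. For $0\leq s<t$ set
$$
\Delta:=|A(t)\setminus A(s)|,\qquad\mathcal R:=\E(t,A(s))-\E(t,A(t)).
$$
Then
$$
\Phi(s)-\Phi(t)=\mathcal R-\int_{A(t)\setminus A(s)}g+\int_s^t\big(\partial_t\E(t',A(t'))-\partial_t\E(t',A(s))\big)\,dt' .
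$$
By (\ref{load}) and the monotonicity of the energy release, the last integral is at most $C(t-s)\mathcal R$ in absolute value.

Since $A(t)$ is a union of discs of radius $r$, its points have distance at most $C\sqrt\Delta$ from $A(s)$. Hence (\ref{lower}), and (c) at time $s$, give for every $\eta>0$
$$
e^{-2\Lambda(t-s)}\int_{A(t)\setminus A(s)}g\leq\mathcal R\leq e^{2\Lambda(t-s)}\int_{A(t)\setminus A(s)}\big((1+\eta)g+CM_\eta\sqrt\Delta\big).
$$
It follows that there is a bounded increasing function $\omega$, with $\omega(0^+)=0$, such that
\begin{equation}\label{incr}
-C(t-s)\Delta\leq\Phi(s)-\Phi(t)\leq\omega(t-s+\Delta)\,\Delta .
\end{equation}
So $\Phi$ is left-continuous and has bounded variation. Moreover $\F(s)-\F(s^+)=\Phi(s)-\Phi(s^+)$ is nonnegative, and it is bounded by a multiple of the jump of the area at $s$.

Given $\sigma>0$, remove the finitely many times at which the area jumps by more than $\sigma$. The rest of $[0,t]$ can be divided into intervals on each of which the length plus the increment of the area is at most $3\sigma$. By (\ref{incr}), the increments of $\Phi$ on these intervals add up to at most $C(\sigma+\omega(3\sigma))$ in absolute value. Letting $\sigma\to0$ we obtain (d).
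\end{proof}

\begin{proof}[Proof of Theorem~\ref{visc}]
{\em The upper bound.} If $v_i$ minimizes (\ref{scheme}), then $\lambda v_i$ minimizes (\ref{J}) with load $\lambda p(t_i)$, $O=A_{i-1}$, and toughness
$$
\lambda^2g+\lambda^2(\e_n/\tau_n)\dist(\cdot,A_{i-1}).
$$
We apply Proposition~\ref{p:barrier} to the evolution $A_\lambda$, with $1+\eta=\lambda^2$. For large $n$ it gives $A_i\subset A_\lambda(t_i)$ for all $i$, by induction. This is the second inclusion in (\ref{sand}).

{\em The lower bound.} For $t>0$ let $A_*(t)$ be the set of points having a neighbourhood which, for some $s<t$, is contained in $A^n(s)$ for all large $n$. These sets are cracks and increase with $t$. We claim that $A_*(t)$ is stable at time $t$.

If not, there are a disc $D=B_r(\xi)\subset A_*(t)$ and a point $x\in\partial D\cap\partial A_*(t)$ with $\kk(D,x)>\kk_c(x)$. We may assume that $\overline D\setminus\{x\}\subset A_*(t)$. Let $\Om_j\subset\subset A_*(t)$ be an increasing sequence of open sets exhausting $A_*(t)$. Let $p_j:=(1-1/j)p(t)$ and $w_j:=w[\Om_j,p_j]$. Denote by $\kk_j$ the right-hand side of (\ref{sif}) computed with $w_j$ and $p_j$. By monotone convergence and lower semicontinuity, there are $j$ and $\beta>0$ such that
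\begin{equation}\label{super}
\tfrac\pi8\kk_j(B_\rho(\xi),x')^2>g(x')+\beta
\end{equation}
whenever $|\rho-r|\leq\beta$ and $x'\in\partial B_\rho(\xi)\cap B_\beta(x)$.

For small $\beta'\in(0,\beta)$, the compact set
$$
\overline{\Om_j}\cup\overline{B_{r-\beta'}(\xi)}\cup\big(\overline{B_{r+\beta'}(\xi)}\setminus B_\beta(x)\big)
$$
lies in $A_*(t)$. So it lies in $A^n(s)$ for some $s<t$ and all large $n$. We may also assume that $p(t')\geq p_j$ for $s\leq t'\leq t$.

Let $\rho_i$ be the radius of the largest disc centred at $\xi$ and contained in $A_i$. If $s<t_i\leq t$ and $\rho_i<r+\beta'$, this disc touches $\partial A_i$ at a point $x'\in B_\beta(x)$. Moreover $v_i\geq w_j$. By (\ref{super}) and the stability statement of Lemma~\ref{l:min},
$$
\beta<\frac{\e_n}{\tau_n}\dist(x',A_{i-1})\leq\frac{\e_n}{\tau_n}(\rho_i-\rho_{i-1}).
$$
Hence $\rho_i$ reaches $r+\beta'$ within a time of order $\e_n$ after $s$. For large $n$, the disc $B_{r+\beta'}(\xi)$ is then contained in $A^n((s+t)/2)$. Thus $x\in A_*(t)$, a contradiction.

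Let $A_*(0)$ be the interior of $\bigcap_{t>0}A_*(t)$. It is stable at time $0$ by Lemma~\ref{l:stable}. So $A_*$ is an admissible family, and $A(t)\subset A_*(t)$. This gives the first inclusion in (\ref{sand}).

{\em Convergence.} By (\ref{sand}), it is enough to show that $|A_\lambda(t)|\to|A(t)|$ as $\lambda\to1^+$.

In case (i), let $\sigma:=c^{-1}\log\lambda$, so that $\lambda p(s)\leq p(s+\sigma)$. The family equal to $A(s+\sigma)$ for $s\leq T-\sigma$, and to a large disc afterwards, is admissible for $\lambda p$. Hence $A_\lambda(t)\subset A(t+\sigma)$ for small $\sigma$, and the claim follows if $t$ is not a jump time.

In case (ii), let $a(\mu,t)$ be the area of the minimal evolution for the load $\mu p_0$. It is nondecreasing in both variables. We exclude the countably many discontinuity points of $\mu\mapsto\int_0^Ta(\mu,t)\,dt$. For the other values, $a(\mu^+,t')=a(\mu,t')$ for a.e.\ $t'$. Letting such times $t'$ decrease to $t$, we get $a(\mu^+,t)\leq a(\mu,t^+)$, and the claim follows again.
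\end{proof}

\section{Monotonically increasing loadings}

When the load does not decrease, the minimal evolution has no memory.

\begin{proposition}
Assume that $\partial_tp\geq0$. Then $A(t)$ is the smallest crack which is stable at time $t$, and $\frac\pi8\kk(t,x)^2=g(x)$ at every point of $\partial A(t)\setminus\overline{A_0}$.
\end{proposition}
\begin{proof}
A crack $A'$ which is stable at time $t$ is stable at all earlier times. Replacing $A(s)$ by $A(s)\cap A'$ for $s\leq t$ gives an admissible family, so $A(t)\subset A'$. By Lemma~\ref{l:inward}, $w(t)$ is inward minimal outside $A_0$ with toughness $g$. The equality follows from Lemmas~\ref{l:blow} and \ref{l:half}(i).
\end{proof}

\begin{remark}
Let $t\mapsto A_{FM}(t)$ be an increasing family of cracks in the plane which is globally stable in the sense of \cite{FM}, that is,
$$
\E(t,A_{FM}(t))\leq\E(t,A)+\int_{A\setminus A_{FM}(t)}g\qquad\hbox{for all cracks }A\supset A_{FM}(t).
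$$
Then its opening minimizes (\ref{J}) with $O=A_{FM}(t)$ and $\gamma=g$. By Lemma~\ref{l:min}, the positivity sets of these openings form an admissible family, which differs from $A_{FM}$ by null sets. Hence $A(t)\subset A_{FM}(t)$ up to a null set, for every loading.
\end{remark}

\begin{remark}
Suppose that $\partial_tp\geq0$, that $p$ and $g$ are radial, and that $A_0=B_{a_0}$. By uniqueness $A(t)$ is invariant under rotations. Its component containing $A_0$ is stable by comparison, so $A(t)$ is a disc. By (\ref{sif}), its radius is the first $a\geq a_0$ such that
$$
\frac1{\pi a}\Big(\int_0^a\frac{p(t,\rho)\,\rho\,d\rho}{\sqrt{a^2-\rho^2}}\Big)^2\leq g(a).
$$
Thus the front stops at the first stable position, whatever the toughness beyond it. A globally stable crack, instead, crosses a thin tough ring as soon as a weak region behind it makes this convenient.
\end{remark}

\begin{thebibliography}{99}

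\bibitem{AFS} F.~Abedin, W.M.~Feldman, K.~Stinson: Variational properties of Perron's extremal solutions in the Bernoulli one-phase problem. Preprint, arXiv:2609.14981.

\bibitem{ATW} F.~Almgren, J.E.~Taylor, L.~Wang: Curvature-driven flows: a variational approach. {\em SIAM J. Control Optim.} {\bf 31} (1993), 387--438.

\bibitem{ALL} S.~Almi, G.~Lazzaroni, I.~Lucardesi: Crack growth by vanishing viscosity in planar elasticity. {\em Math. Eng.} {\bf 2} (2020), 141--173.

\bibitem{Bo} K.~Bogdan: Representation of $\alpha$-harmonic functions in Lipschitz domains. {\em Hiroshima Math. J.} {\bf 29} (1999), 227--243.

\bibitem{CRS} L.A.~Caffarelli, J.-M.~Roquejoffre, Y.~Sire: Variational problems with free boundaries for the fractional Laplacian. {\em J. Eur. Math. Soc.} {\bf 12} (2010), 1151--1179.

\bibitem{CSV} E.~Cinti, J.~Serra, E.~Valdinoci: Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces. {\em J. Differential Geom.} {\bf 112} (2019), 447--504.

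\bibitem{DFT} G.~Dal Maso, G.A.~Francfort, R.~Toader: Quasistatic crack growth in nonlinear elasticity. {\em Arch. Ration. Mech. Anal.} {\bf 176} (2005), 165--225.

\bibitem{DRST} G.~Dal Maso, R.~Rossi, G.~Savar\'e, R.~Toader: Visco-energetic solutions for a model of crack growth in brittle materials. arXiv:2105.00046.

\bibitem{DT} G.~Dal Maso, R.~Toader: A model for the quasi-static growth of brittle fractures: existence and approximation results. {\em Arch. Ration. Mech. Anal.} {\bf 162} (2002), 101--135.

\bibitem{DS} D.~De Silva, O.~Savin: Regularity of Lipschitz free boundaries for the thin one-phase problem. {\em J. Eur. Math. Soc.} {\bf 17} (2015), 1293--1326.

\bibitem{Eg} S.~Egorov, A.~Sanner, J.~Sulem, L.~Pastewka, M.~Lebihain: Bridging perturbation and variational approaches in brittle fracture. Preprint, arXiv:2605.12631.

\bibitem{FKP} W.M.~Feldman, I.C.~Kim, N.~Po\v z\'ar: An obstacle approach to rate independent droplet evolution. arXiv:2410.06931.

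\bibitem{FR1} X.~Fern\'andez-Real, X.~Ros-Oton: Stable cones in the thin one-phase problem. arXiv:2009.11626.

\bibitem{FR2} X.~Fern\'andez-Real, X.~Ros-Oton: {\em Integro-Differential Elliptic Equations.} Birkh\"auser, Cham, 2024.

\bibitem{FL} G.A.~Francfort, C.J.~Larsen: Existence and convergence for quasi-static evolution in brittle fracture. {\em Comm. Pure Appl. Math.} {\bf 56} (2003), 1465--1500.

\bibitem{FM} G.A.~Francfort, J.-J.~Marigo: Revisiting brittle fracture as an energy minimization problem. {\em J. Mech. Phys. Solids} {\bf 46} (1998), 1319--1342.

\bibitem{GR} H.~Gao, J.R.~Rice: A first-order perturbation analysis of crack trapping by arrays of obstacles. {\em J. Appl. Mech.} {\bf 56} (1989), 828--836.

\bibitem{Gr} A.A.~Griffith: The phenomena of rupture and flow in solids. {\em Philos. Trans. Roy. Soc. London Ser. A} {\bf 221} (1921), 163--198.

\bibitem{KMZ} D.~Knees, A.~Mielke, C.~Zanini: On the inviscid limit of a model for crack propagation. {\em Math. Models Methods Appl. Sci.} {\bf 18} (2008), 1529--1569.

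\bibitem{La} N.S.~Landkof: {\em Foundations of Modern Potential Theory.} Springer, Berlin, 1972.

\bibitem{LT} G.~Lazzaroni, R.~Toader: A model for crack propagation based on viscous approximation. {\em Math. Models Methods Appl. Sci.} {\bf 21} (2011), 2019--2047.

\bibitem{NO} M.~Negri, C.~Ortner: Quasi-static crack propagation by Griffith's criterion. {\em Math. Models Methods Appl. Sci.} {\bf 18} (2008), 1895--1925.

\bibitem{Ri} J.R.~Rice: First-order variation in elastic fields due to variation in location of a planar crack front. {\em J. Appl. Mech.} {\bf 52} (1985), 571--579.

\bibitem{RS} X.~Ros-Oton, J.~Serra: The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. {\em J. Math. Pures Appl.} {\bf 101} (2014), 275--302.

\bibitem{SV} O.~Savin, E.~Valdinoci: Regularity of nonlocal minimal cones in dimension 2. {\em Calc. Var. Partial Differential Equations} {\bf 48} (2013), 33--39.

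\bibitem{TZ} R.~Toader, C.~Zanini: An artificial viscosity approach to quasistatic crack growth. {\em Boll. Unione Mat. Ital. (9)} {\bf 2} (2009), 1--35.

\end{thebibliography}

\end{document}
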